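# Soluble subgroups of large symmetric groups have conjugates that intersect trivially

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $n\ge200$ and $H,K\le S_n$ are soluble, then $H\cap K^x=1$ for some $x\in A_n$. This settles a conjecture of Anagnostopoulou-Merkouri and Burness. We extend the result to arbitrary subgroups, under a condition on alternating sections that is optimal up to a constant, and we find the sharp asymptotic lower bound for the probability of a trivial intersection. We also prove the generalised Vdovin conjecture for all almost simple groups with alternating socle.

## 1. Introduction

Let $G$ be a finite group with trivial soluble radical. Following [AB], let $R_{\rm sol}(G)$ be the least $k$ such that any $k$ soluble subgroups $H_1,\dots,H_k$ of $G$ have $G$-conjugates with trivial intersection.

Anagnostopoulou-Merkouri and Burness made the following conjectures ([AB, Conjectures 2 and 1(iii)]; see also [K, Problems 21.3 and 21.4]).

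**Conjecture A.** $R_{\rm sol}(S_n)=R_{\rm sol}(A_n)=2$ for all sufficiently large $n$.

**Conjecture B** (generalised Vdovin conjecture). $R_{\rm sol}(G)\le5$ for every finite group $G$ with trivial soluble radical.

### Previous results

The best results we know of for groups with socle $A_n$ are these.

- Baykalov [B] proved that five conjugates suffice when all the $H_i$ are equal.
- In [AB], two conjugates are shown to suffice for soluble *maximal* subgroups when $n\ge17$. Conjecture B is verified there by computer for $n\le11$, with equality only for $S_8$.
- Zenkov [Z] proved that two conjugates suffice for *nilpotent* subgroups of $S_n$ and $A_n$ ($n\ge 5$), except in $S_8$. Huang, Lisi, Rizzoli and Sabatini [HLRS] proved a version for Sylow subgroups that handles all primes simultaneously.
- Two random Sylow $p$-subgroups of $S_n$ intersect trivially with probability tending to $1$ for odd $p$ [D+], and to $e^{-1/2}$ for $p=2$ [E].

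### New results

Our main theorem proves Conjecture A with an explicit bound.

**Theorem 1.** *Let $n\ge200$ and let $H,K\le S_n$ be soluble. Then $H\cap K^x=1$ for some $x\in A_n$. In particular, $R_{\rm sol}(S_n)=R_{\rm sol}(A_n)=2$.*

The method applies to all subgroups. The *thickness* $\theta(H)$, in Babai's terminology, is the largest $m\ge2$ such that $A_m$ is a section of $H$.

**Theorem 2.** *There is an absolute constant $C$ with the following property. If $k\ge2$ and $H_1,\dots,H_k\le S_n$ satisfy*
$$\prod_{i=1}^k\big(C\,\theta(H_i)\big)\le n^{k-1},$$
*then $\bigcap_iH_i^{x_i}=1$ for some $x_i\in A_n$.*

This is optimal apart from the value of $C$. Suppose that $4\le\theta_i\le n$ and $\prod(\theta_i/2)\ge n^{k-1}$. Let $H_i$ be a Young subgroup with $\lceil n/\theta_i\rceil$ orbits, the largest of size $\theta_i$. Then $\theta(H_i)=\theta_i$ and $\prod\lceil n/\theta_i\rceil<n$, so any conjugates of the $H_i$ share a transposition.

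**Theorem 3.** *For $G=S_n$ or $A_n$, let $\delta(G)$ be the minimum, over soluble $H,K\le G$, of the proportion of $x\in G$ with $H\cap K^x=1$. Then*
$$\lim_{n\to\infty}\delta(S_n)=e^{-9/2},\qquad \lim_{n\to\infty}\delta(A_n)=\tfrac{11}2e^{-9/2}.$$

**Theorem 4.** *Let $G=S_n$ or $A_n$. Then $R_{\rm sol}(G)\le4$ for $n\ge12$, and $R_{\rm sol}(G)\le3$ for $n\ge21$.*

Together with the computation for $n\le11$ in [AB], this gives the following.

**Corollary.** *Conjecture B holds for every almost simple group with alternating socle, with equality only for $S_8$.*

In [AB] it is also speculated that Conjecture A holds from $n=21$ onwards. We do not decide this: for $21\le n\le199$ we show only that the value is $2$ or $3$. Of the four theorems, only Theorem 2 uses the classification of finite simple groups.

### Method

Baykalov [B] enlarges a soluble group to a product of wreath products and superimposes shifted copies of its block system. A fixed point of a common element then propagates along a chain of overlapping blocks.

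Our argument has a similar enlargement, but concerns *moved* points and a *random* superposition. A minimal common element is a connected chain of overlapping pieces of the groups. Few such chains pass through any one point, so the Lovász local lemma lets us avoid them all. The usual first moment method [LSh] cannot give Theorem 1, because two random conjugates of $(S_4)^{n/4}$ share about $9/2$ transpositions on average.

## 2. Sparse groups

Permutations act on the right, and $p$ always denotes a prime. A permutation has *type $p^t$* if it is a product of $t\ge1$ disjoint $p$-cycles. Let $N_{p,t}(H)$ be the number of elements of this type in $H$.

A *part* of a permutation is the product of a nonempty set of its nontrivial cycles. A *piece* of $H$ is an element of $H$ of prime order, no proper part of which lies in $H$. If $h$ and a proper part of $h$ lie in $H$, then so does the complementary part. Hence every element of prime order in $H$ is a product of pieces with disjoint supports.

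**Definition.** $H$ is *$\gamma$-sparse* if, for all $p$ and $t$, each point is moved by at most $\gamma^{(p-1)t}$ pieces of type $p^t$.

A *tower* is either the trivial group on one point, or an imprimitive wreath product $W\wr P$ with $W$ a tower and $P$ primitive of degree at least $2$. The primitive groups used are its *components*.

Every permutation group $H$ lies in a direct product of towers, one on each orbit, whose components are sections of $H$. This is the standard embedding obtained from a maximal chain of blocks in each orbit.

**Lemma 2.1.** *Suppose that every component $P$ of a tower is $\gamma$-sparse and satisfies $|P|\le\gamma^{\deg P-1}$. Then the tower has the same two properties. A direct product of such towers, on disjoint sets, is $\gamma$-sparse.*

*Proof.* Argue by induction, and consider $W\wr P$ with $\deg W=d$ and $\deg P=m$. Its order is at most $\gamma^{(d-1)m+m-1}=\gamma^{dm-1}$.

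Let $h$ be a piece of type $p^t$ moving a point $v$, and let $\bar h$ be its image in $P$. The restriction of $h$ to any block fixed by $\bar h$, extended by the identity, lies in $W\wr P$.

If $\bar h=1$, then $h$ is therefore a piece of the copy of $W$ on the block containing $v$. In this case $t<d$, and induction gives the bound.

If $\bar h\ne1$, then $h$ is trivial on every fixed block. So $\bar h$ has type $p^c$ with $t=cd\ge d$. Moreover $\bar h$ is a piece of $P$, since a proper part of $\bar h$ lying in $P$ would lift to a proper part of $h$ lying in $W\wr P$. As $\bar h$ moves the block containing $v$, there are at most $\gamma^{(p-1)c}$ choices for it. On each $p$-cycle of blocks, the condition $h^p=1$ leaves $|W|^{p-1}$ choices. The total is at most
$$\gamma^{(p-1)c}\,\gamma^{(d-1)(p-1)c}=\gamma^{(p-1)t}.$$

The two cases concern different values of $t$, so $W\wr P$ is $\gamma$-sparse. Finally, a piece of a direct product lies in one factor. ∎

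Part (c) of the next lemma is needed only in Section 7.

**Lemma 2.2.** *Let $P$ be a primitive soluble group of degree $m\ge2$.*

*(a) $|P|\le3^{m-1}$.*

*(b) $N_{p,t}(P)\le3^{(p-1)t}$, except possibly when $p=2$ and $(m,t)=(4,1)$, $(9,3)$ or $(16,4)$. In these cases $N_{2,t}(P)$ is at most $6$, $36$ and $144$ respectively.*

*(c) If $p\mid m$, then*
$$\left(\frac{N_{p,m/p}(P)}{3^{(p-1)m/p}}\right)^p+\left(\frac{|P|}{3^{m-1}}\right)^{p-1}\le1.$$

*Proof.* For $m\le4$ it suffices to inspect $S_m$. The sums in (c) are $\frac19+\frac23$, $\frac8{729}+\frac49$ and $\frac19+\frac89$.

Let $m\ge5$. We prove (b) and show that both fractions inside the brackets in (c) are at most $1/2$. This gives (a) and (c).

The group $P$ is affine, $m$ is a power of a prime $r$, and a nonidentity element fixes at most $m/r$ points. So every type $p^t$ that occurs satisfies
$$(p-1)t\ge \frac{pt}2\ge\iota:=\frac{m(r-1)}{2r}.$$
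All our claims therefore follow if $|P|\le3^\iota$. We use these known bounds:

- $|P|\le m(m-1)$ if $m$ is prime;
- $|P|\le24^{-1/3}m^{13/4}$ for all $m$ (Pálfy [P], Wolf [W]);
- $P\le{\rm A\Gamma L}_1(m)$ if $m=8$ or $32$, and $|P|\le16\cdot72$ if $m=16$ (see [S]).

The first gives $|P|\le3^\iota$ for primes $m\ge11$. The second gives it for odd $m\ge25$ and for even $m\ge64$. The third gives it for $m=32$, since $4960<3^8$.

For $m=5,7,8,9$ the claims follow from this table of overgroups of $P$.

| Group | Order | Types (number of elements) |
|---|---|---|
| ${\rm AGL}_1(5)$ | 20 | $2^2$ (5), $5^1$ (4) |
| ${\rm AGL}_1(7)$ | 42 | $2^3$ (7), $3^2$ (14), $7^1$ (6) |
| ${\rm A\Gamma L}_1(8)$ | 168 | $2^4$ (7), $3^2$ (56), $7^1$ (48) |
| ${\rm AGL}_2(3)$ | 432 | $2^3$ (36), $2^4$ (9), $3^2$ (24), $3^3$ (56) |

For $m=16$ we have $|P|\le1152<3^7$, so only (b) with $(p-1)t\le6$ remains. The number of fixed points of an element is $0$ or a power of $2$, so the relevant types are $2^6$ and $2^4$. Counting pairs consisting of an element and a point it fixes, at most $1152/f$ elements have exactly $f>0$ fixed points. Thus $N_{2,6}\le288<3^6$ and $N_{2,4}\le144$. ∎

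**Proposition 2.3.** *Every soluble subgroup of $S_n$ lies in a $3$-sparse subgroup of $S_n$.*

*Proof.* In a transitive group of degree $m$, exactly $(pt/m)N_{p,t}$ elements of type $p^t$ move a given point. In the exceptional cases of Lemma 2.2(b) this number is at most $3$, $24$ and $72$ respectively, and so at most $3^t$. Hence primitive soluble groups are $3$-sparse, and Lemma 2.1 applies. ∎

## 3. Minimal common elements

Let $\Omega=\{1,\dots,n\}$ and $k\ge2$. Let $H_i\le S_n$ be $\gamma_i$-sparse for $1\le i\le k$, and put $\Gamma=\prod\gamma_i$. Take $x_1=1$, and choose $x_2,\dots,x_k\in S_n$ independently and uniformly. We study
$$D=\bigcap_iH_i^{x_i^{-1}}=\{h: h^{x_i}\in H_i\text{ for all }i\}.$$

For an injection $\pi$ defined on ${\rm supp}(h)$, let $h^\pi$ be obtained by applying $\pi$ to the entries of the nontrivial cycles of $h$.

A *witness* of type $p^t$ consists of a permutation $h$ of type $p^t$ and injections $\pi_1,\dots,\pi_k:{\rm supp}(h)\to\Omega$, with $\pi_1$ the inclusion, such that:

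1. $h_i:=h^{\pi_i}\in H_i$ for all $i$;
2. no proper part $h'$ of $h$ satisfies $(h')^{\pi_i}\in H_i$ for all $i$.

A witness $A$ *uses* the pair $(i,v)$ if $v\in{\rm supp}(h_i)$. Thus it uses $|A|:=kpt$ pairs. It *occurs* if every $x_i$ extends $\pi_i$. This event has probability
$$\mathbb P(A)=\big(n(n-1)\cdots(n-pt+1)\big)^{-(k-1)}.$$
The witnesses that occur correspond exactly to the pieces of $D$. In particular, $D=1$ if no witness occurs.

For $pt\le n$ put
$$\Delta_{p,t}=\prod_{0<j<pt,\ p\nmid j}(n-j).$$

**Lemma 3.1** (propagation). *For each pair $(i,v)$, the sum of $\mathbb P(A)$ over all witnesses $A$ of type $p^t$ that use $(i,v)$ is at most*
$$2^{k(t-1)}\,\Gamma^{(p-1)t}\big/\Delta_{p,t}^{\,k-1}.$$

*Proof.* For each such witness, fix a factorisation of each $h_l$ into disjoint pieces of $H_l$. A *strand* is a cycle of $h$ together with the restrictions of $\pi_1,\dots,\pi_k$ to its support. It occupies $p$ points in each of the $k$ coordinates.

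We reveal the witness in steps $j=0,\dots,t-1$, one strand at a time. Step $0$ starts from the pair $(i,v)$. Each later step starts from the lexicographically least pair $(l,w)$ such that $w$ is moved by a revealed piece of $h_l$ but is not occupied in coordinate $l$ by a revealed strand.

Such a pair exists. Otherwise the revealed strands would form a proper part $h'$ of $h$ for which each $(h')^{\pi_l}$ is a product of revealed pieces, contrary to condition 2.

Step $j$, starting from $(l,w)$, has two stages.

- Reveal the points $w_1,\dots,w_k$, where $w_a=w\pi_l^{-1}\pi_a$. Since $w_l=w$ is known, there are at most $(n-pj)^{k-1}$ possibilities.
- For each $a$, reveal the piece of $h_a$ that moves $w_a$, unless it is already revealed. If this piece has $s$ cycles, there are at most $\gamma_a^{(p-1)s}$ possibilities.

We now know the cycle of each $h_a$ through $w_a$. This determines the new strand, because $\pi_a$ maps $w_1h^b$ to $w_ah_a^b$ for all $b$. After $t$ steps the whole witness is known.

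For each $a$, the numbers of cycles of the pieces of $h_a$, in the order revealed, form a composition of $t$. There are $2^{k(t-1)}$ choices for these $k$ compositions.

Once the compositions are fixed, the procedure is a decision tree. Along every complete branch, the product of the stated bounds on the numbers of possibilities is
$$M=\Gamma^{(p-1)t}\prod_{j=0}^{t-1}(n-pj)^{k-1}.$$
A random descent from the root reaches each leaf with probability at least $1/M$, so there are at most $M$ leaves. Multiplying $2^{k(t-1)}M$ by $\mathbb P(A)$ gives the result. ∎

**Lemma 3.2.** $\Delta_{p,t}\ge(n/e)^{(p-1)t}$.

*Proof.* The function $f(y)=\log(n-y)$ is concave, so its mean over an interval with a fixed centre decreases as the interval grows. Hence the average of $f(a+1),\dots,f(a+p-1)$ is at least the mean of $f$ on $[a+\frac12,a+p-\frac12]$, which is at least its mean on $[a,a+p]$.

Average this over $a=0,p,\dots,p(t-1)$. Since $f$ is decreasing, its mean on $[0,pt]$ is at least its mean on $[0,n]$, which is $\log n-1$. ∎

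We use the lopsided local lemma of Erdős and Spencer [ES] in the following form (see [LuS]). Consider finitely many events forming the vertices of a graph. Suppose that:

- conditioning on the nonoccurrence of any set of non-neighbours of $A$ does not increase the probability of $A$;
- there are numbers $z_A\in[0,1)$ with $\mathbb P(A)\le z_A\prod_{B\sim A}(1-z_B)$ for all $A$.

Then with positive probability none of the events occurs.

**Lemma 3.3.** *Let $\mathcal A$ be a finite family of witnesses, possibly for several $k$-tuples of groups. Suppose that, for every pair $(i,v)$,*
$$\sum_{A\in\mathcal A\text{ using }(i,v)}\mathbb P(A)\,e^{|A|/8}\le\frac18.\tag{1}$$
*Then with positive probability no member of $\mathcal A$ occurs.*

*Proof.* Join two witnesses if they use a common pair. We check the first hypothesis of the local lemma by the standard argument of [ES, LuS].

Let $A$ have injections $\pi_i$, and let $E$ be the event that no witness in a given set of non-neighbours of $A$ occurs. Take any injections $\pi'_2,\dots,\pi'_k$ with the same domain as the $\pi_i$, and let $A'$ be the event that $x_i$ extends $\pi_i'$ for all $i\ge2$. Choose permutations $\sigma_i$ with $\pi_i\sigma_i=\pi_i'$ that fix every point outside ${\rm im}\,\pi_i\cup{\rm im}\,\pi'_i$.

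We claim that the injective map $(x_i)\mapsto(x_i\sigma_i)$ sends $A\cap E$ into $A'\cap E$. Suppose that a non-neighbour $B$ of $A$ occurs after the map is applied. Its $i$th image avoids ${\rm im}\,\pi_i$ by definition. It also avoids ${\rm im}\,\pi'_i$, because the domains of $A$ and $B$ are disjoint. So $\sigma_i$ fixes this image pointwise, and $B$ already occurred before the map was applied. This proves the claim.

Thus $\mathbb P(A\cap E)\le\mathbb P(A'\cap E)$. The events $A'$ partition the space into $1/\mathbb P(A)$ parts, so summing gives $\mathbb P(A\cap E)\le\mathbb P(A)\mathbb P(E)$.

Now put $\mu_A=\mathbb P(A)e^{|A|/8}$ and $z_A=\mu_A/(1+\mu_A)$. By (1), $\mu_A+\sum_{B\sim A}\mu_B\le|A|/8$. Therefore
$$z_A\prod_{B\sim A}(1-z_B)=\frac{\mu_A}{(1+\mu_A)\prod_{B\sim A}(1+\mu_B)}\ge\mu_Ae^{-|A|/8}=\mathbb P(A).\qquad∎$$

## 4. Proof of Theorem 1

By Proposition 2.3 we may replace $H$ and $K$ by $3$-sparse overgroups. Apply Lemma 3.1 with $k=2$ and $\Gamma=9$. The sum in (1) is at most $\sum_{pt\le n}a_{p,t}$, where
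$$a_{p,t}=\frac{4^{t-1}\,9^{(p-1)t}\,e^{pt/4}}{\Delta_{p,t}}.$$
Since $n\ge200$, Lemma 3.2 gives
$$a_{p,t}\le\tfrac14y_p^{\,t},\qquad\text{where } y_p=4e^{p/4}(9e/200)^{p-1}.$$
Here $y_2<0.81$, $y_3<0.127$ and $y_5<0.0032$. Increasing the subscript by $2$ multiplies $y_p$ by less than $0.025$.

*The prime $2$.* We have $a_{2,1}=9\sqrt e/(n-1)<0.0746$ and
$$\frac{a_{2,t}}{a_{2,t-1}}=\frac{36\sqrt e}{n-2t+1}.$$
This ratio is less than $1/3$ for $t\le10$ and less than $1/2$ for $t\le40$. Hence
$$\sum_{t=2}^{40}a_{2,t}<0.0746\left(\tfrac12+3^{-9}\right)<0.0374,\qquad \sum_{t>40}a_{2,t}<\frac{0.81^{41}}{4\cdot0.19}<0.0003.$$

*Odd primes.* We have
$$a_{3,1}\le\frac{81e^{3/4}}{199\cdot198}<0.0044,\qquad \sum_{t\ge2}a_{3,t}<\frac{0.127^2}{4\cdot0.873}<0.0047,$$
and
$$\sum_{p\ge5}\sum_ta_{p,t}<\frac{0.0032}{4\cdot0.9968\cdot0.975}<0.0009.$$

So the terms other than $a_{2,1}$ sum to less than $0.048$, and the total is less than $0.123<1/8$. By Lemma 3.3, $H\cap K^x=1$ for some $x\in S_n$.

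It remains to make $x$ even. If $K$ contains a transposition $\tau$, then $K^{\tau x}=K^x$, and one of $x$ and $\tau x$ is even.

Otherwise, let $\tau$ be any transposition. Neither $(H,K)$ nor $(H,K^\tau)$ has a witness of type $2^1$. For the witnesses of both pairs together, the sum in (1) is therefore less than $2\cdot0.048<1/8$. So some $x$ satisfies $H\cap K^x=H\cap K^{\tau x}=1$, and again one of $x$ and $\tau x$ is even. ∎

## 5. Proof of Theorem 2

Let $P$ be a primitive group of degree $m$ not containing $A_m$. We use three known results.

- $|P|\le4^m$ (Praeger and Saxl [PS]).
- Every nonidentity element of $P$ moves at least $2(\sqrt m-1)$ points (Liebeck and Saxl [LSa]).
- Either $|P|<m^{1+\lfloor\log_2m\rfloor}$, or $P$ is one of four Mathieu groups, or $(A_a)^d\le P\le S_a\wr S_d$. In the last case $P$ has the product action on $d$-tuples of $b$-subsets of an $a$-set, so $m=\binom ab^d$, and we may take $1\le b\le a/2$ (Maróti [M]).

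**Lemma 5.1.** *There is an absolute constant $c_0$ such that, in every such $P$, at most $c_0^s$ elements move exactly $s$ points.*

*Proof.* We may assume $s\ge2(\sqrt m-1)$. In Maróti's first two cases, $\log|P|=O(\log^2m)=O(s)$. If $s\ge m/2$, then $|P|\le16^s$.

So assume the third case, with $s<m/2$. Since $(b,d)\ne(1,1)$, we have $a\le2\sqrt m$. Also $a^d\le m$.

An element that permutes the $d$ coordinates nontrivially fixes at most $m/\binom ab\le m/2$ points, because one coordinate of a fixed point is determined by another. So our element has the form $(g_1,\dots,g_d)\in (S_a)^d$.

Suppose that $g_i$ moves $j$ letters. Choose uniformly a $b$-set $U$, a letter $u\in U$ and a letter $w\notin U$. The set $U'=(U\setminus\{u\})\cup\{w\}$ is also uniform. If $g_i$ fixes both $U$ and $U'$, then it fixes $u$. So $g_i$ moves a proportion at least $j/(2a)$ of the $b$-sets, and hence
$$j\le J:=2as/m\le4s/\sqrt m.$$

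Each $g_i$ is thus a product of at most $J$ transpositions, which leaves at most $a^{2J}$ choices for it. The total is at most $a^{2Jd}\le m^{8s/\sqrt m}\le e^{8s}$. ∎

Put $c=\max(c_0^2,16)$. Since $pt\le2(p-1)t$, every such $P$ is $c$-sparse, and $|P|\le c^{m-1}$.

The pieces of $S_m$ are single cycles, so $S_m$ is $m$-sparse, and $|S_m|\le m^{m-1}$. In the tower embedding of a group $H$, enlarge each component of degree $m$ that contains $A_m$ to $S_m$. For these components $m\le\theta(H)$. By Lemma 2.1, every $H\le S_n$ therefore lies in a $c\,\theta(H)$-sparse group.

Take $C=28c$, and replace the $H_i$ by these overgroups. The hypothesis becomes $28^k\Gamma\le n^{k-1}$. Fix a transposition $\tau$, and let $\mathcal A$ consist of the witnesses of all $2^{k-1}$ tuples
$$(H_1,H_2^{\tau_2},\dots,H_k^{\tau_k}),\qquad \tau_i\in\{1,\tau\}.$$

Write $j=(p-1)t$, so that $t\le j$ and $pt\le2j$. By Lemmas 3.1 and 3.2, and since $2e^{5/4}<7$, the contribution of type $p^t$ to (1) is at most
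$$2^{kt}\,\Gamma^j\,e^{kpt/8}\,(e/n)^{(k-1)j}\le\left(\frac{(2e^{5/4})^k\,\Gamma}{n^{k-1}}\right)^j\le4^{-kj}\le16^{-j}.$$

At most $j$ types have a given value of $j$, and $\sum_{j\ge1}j16^{-j}=16/225<1/8$. By Lemma 3.3, one choice of $x_2,\dots,x_k$ gives
$$H_1\cap\bigcap_{i\ge2}H_i^{\tau_ix_i^{-1}}=1$$
for all choices of the $\tau_i$. Choose each $\tau_i$ so that $\tau_ix_i^{-1}$ is even. ∎

## 6. Proof of Theorem 3

Let $H_1\ge H$ and $H_2\ge K$ be $3$-sparse subgroups of $S_n$. Let $x$ be uniform in $S_n$, put $D=H_1\cap H_2^{x^{-1}}$, and let $X$ be the number of transpositions in $D$. As in the Sylow case [D+, E], the transpositions control the intersection. All estimates below are uniform in $H$ and $K$.

**Step 1: with probability $1-O(1/n)$, the group $D$ is generated by $X$ disjoint transpositions.**

By Lemmas 3.1 and 3.2, the expected number of pieces of $D$ that are not transpositions is at most
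$$n\sum_{j\ge2}j(36e/n)^j=O(1/n).$$

Suppose there are none. Then $D$ contains no $3$-cycle, so its transpositions are disjoint. They generate a subgroup $Y$ containing all elements of prime order in $D$.

The group $D$ permutes the transposed pairs. The elements of $D$ that are increasing on each of these pairs form a complement to $Y$ in $D$. This complement has no element of prime order, so $D=Y$.

**Step 2: $X$ is asymptotically Poisson.**

The transpositions of $H_i$ form a graph of maximum degree at most $3$, with $e_i\le3n/2$ edges. Put
$$\lambda=e_1e_2\Big/\binom n2\le\frac{9n}{2(n-1)}.$$

The $j$th factorial moment of $X$ is a sum over pairs of ordered $j$-tuples of distinct edges, one tuple from each graph. The summand is the probability that $x$ maps the first tuple to the second.

Fix $j$. Tuples forming a graph with $s$ vertices and $c$ components contribute $O(n^{2c-s})$. This is $O(1/n)$ unless the edges are disjoint. Tuples of disjoint edges contribute
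$$\frac{2^j\big(e_1^j+O(n^{j-1})\big)\big(e_2^j+O(n^{j-1})\big)}{n(n-1)\cdots(n-2j+1)}=\lambda^j+O(1/n).$$
The method of moments, applied along subsequences on which $\lambda$ converges, now gives
$$\mathbb P(X=0)=e^{-\lambda}+o(1),\qquad\mathbb P(X\le1)=(1+\lambda)e^{-\lambda}+o(1).$$

Both steps remain valid when $x$ is uniform in $A_n$. The error probability in Step 1 at most doubles. If $H_1$ contains a transposition $\tau$, then $x\mapsto\tau x$ changes parity and preserves $X$. Otherwise $X$ is identically zero.

**Step 3: conclusion.**

In the situation of Step 1, $D=1$ exactly when $X=0$, and $D\cap A_n=1$ exactly when $X\le1$. The functions $e^{-\lambda}$ and $(1+\lambda)e^{-\lambda}$ are decreasing, so we obtain the claimed limits as lower bounds.

For the upper bounds, take $H_1=H_2=(S_4)^{\lfloor n/4\rfloor}$ and $H=K=G\cap H_1$. Then $\lambda\to9/2$. ∎

## 7. Proof of Theorem 4

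For small degrees we need a bound on all elements of a given type. A generating function bound of a similar kind for Sylow subgroups appears in [HLRS].

**Proposition 7.1.** *If $H\le S_n$ is soluble, then*
$$N_{p,t}(H)\le3^{(p-1)t}\binom{\lfloor n/p\rfloor}t.$$

*Proof.* Fix $p$, and write $\preceq$ for coefficientwise inequality. For a group $W$ of degree $d$, put
$$F_W(u)=1+\sum_{t\ge1}\frac{N_{p,t}(W)}{3^{(p-1)t}}u^t,\qquad\eta_W=\left(\frac{|W|}{3^{d-1}}\right)^{p-1}.$$
Let $\rho_W$ be the coefficient of $u^{d/p}$ in $F_W$, taken to be $0$ if $p\nmid d$. We show that every soluble tower satisfies
$$F_W\preceq(1+u)^{\lfloor d/p\rfloor}\qquad\text{and}\qquad\rho_W^p+\eta_W\le1.\tag{2}$$
This suffices, because $F$ is multiplicative over direct products.

The group of degree $1$ satisfies (2). So do primitive soluble groups, by Lemma 2.2.

Suppose that $W$ and $P$ satisfy (2), and let $V=W\wr P$. Write $\deg P=m=pl+r$ with $0\le r<p$. Put $F_P=\sum f_cu^c$, $\rho=\rho_W$ and $\eta=\eta_W$. Sorting the solutions of $h^p=1$ in $V$ by their image in $P$ gives
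$$F_V=\sum_cf_c\,F_W^{m-pc}(\eta u^d)^c\preceq F_W^r\,(F_W^p+\eta u^d)^l.$$
The coefficient of $u^d$ in $F_W^p$ is $\rho^p$. So (2) gives $F_W^p+\eta u^d\preceq(1+u)^d$. Since $r\lfloor d/p\rfloor+dl\le\lfloor dm/p\rfloor$, the first inequality in (2) holds for $V$.

For the second inequality we have, with $0^0=1$,
$$\eta_V=\eta^m\eta_P,\qquad\rho_V=\sum_cf_c\,\rho^{m-pc}\eta^c.$$
If $r>0$, then $\rho_V\le\rho^r(\rho^p+\eta)^l\le\rho$ and $\eta_V\le\eta$, as required.

If $r=0$, then $f_l=\rho_P$, so
$$\rho_V\le(\rho^p+\eta)^l-\eta^l+\eta^l\rho_P\le(1-\eta^l)+\eta^l\rho_P.$$
By convexity,
$$\rho_V^p\le(1-\eta^l)+\eta^l\rho_P^p\le1-\eta^l\eta_P\le1-\eta_V.\qquad∎$$

We now apply the first moment method, as in [LSh, AB]. Let
$$c_{p,t}=\frac{n!}{p^t\,t!\,(n-pt)!}$$
be the number of elements of type $p^t$ in $S_n$.

The cyclic subgroups they generate form a single orbit under $A_n$, because each is normalised by an odd permutation. One can take a transposition if $p=2$, a $(p-1)$-cycle if $p>2$ and $t=1$, and an interchange of two cycles otherwise.

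Conjugate $k$ soluble subgroups by independent uniform elements of $G$. By Proposition 7.1, the expected number of subgroups of prime order in the intersection is at most $\sum_pQ_p(n)$, where
$$Q_p(n)=\frac1{p-1}\sum_{t=1}^{m}\frac{\big(3^{(p-1)t}\binom mt\big)^k}{c_{p,t}^{\,k-1}},\qquad m=\lfloor n/p\rfloor.\tag{3}$$
We show that the expectation is less than $1$ when $k=4$ and $n\ge12$, and when $k=3$ and $n\ge21$.

**The primes $p\ge5$.** Since $c_{p,t}\ge\binom mt\Delta_{p,t}$, Lemma 3.2 gives
$$Q_p(n)\le\frac{\exp(nw^{p-1}/p)-1}{p-1},\qquad\text{where } w=3^k(e/n)^{k-1}.$$
The right side decreases with $n$. Its sum over all primes $p\ge5$ is less than $0.12$ for $(k,n)=(4,14)$, and less than $0.06$ for $(k,n)=(3,21)$.

For $k=4$ and $n=12,13$, the only types are $5^1,5^2,7^1,11^1,13^1$. Each contributes less than $0.001$ to (3).

**The primes $2$ and $3$.** Clearly $Q_p(n)\le Q_p(pm)$. Also
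$$(p-1)\,Q_p(pm)=\sum_{t=1}^m\frac{g(m)g(m-1)\cdots g(m-t+1)}{t!},$$
where
$$g(j)=\frac{3^{k(p-1)}\,j}{\big((pj-1)\cdots(pj-p+1)\big)^{k-1}}.$$

The function $g$ is decreasing, and $g(1)\ge2$. Replacing $m$ by $m+1$ decreases every term with $t<m$. It replaces the last term $T$ by two terms with sum
$$T\,g(m+1)\left(\frac1{g(1)}+\frac1{m+1}\right),$$
which is at most $T$ if $g(m+1)\le1$.

Hence, if $p\mid n_0$ and $g(n_0/p)\le1$, then $Q_p(n)\le Q_p(n_0)$ for all $n\ge n_0$. This leaves the following finite sums. The displayed terms are rounded and are evaluated at the least $n$ in each row.

| $k$ | $p$ | $n$ | Terms for $t=1,2,\dots$ | Upper bound for the sum |
|---|---|---|---|---|
| 4 | 2 | $\ge12$ | .3651, .1014, .0319, .0155, .0186, .2514 | 0.79 |
| 4 | 3 | $\ge12$ | .0099, .0006, .0003, .0619 | 0.08 |
| 3 | 2 | $21$ | .6122, .2061, .0513, .0108, .0021, … | 0.89 |
| 3 | 2 | $22$ | .5583, .2519, .0706, .0169, .0038, … | 0.91 |
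| 3 | 2 | $23$ | .5614, .1719, .0386, .0072, .0012, … | 0.79 |
| 3 | 2 | $\ge24$ | .6125, .2062, .0514, .0108, .0021, … | 0.89 |
| 3 | 3 | $\ge21$ | .0177, .0005, … | 0.02 |

In the row $n=22$ we have improved the first term by using $N_{2,1}\le31$ in place of $33$. This is valid because the transpositions of a soluble group form disjoint cliques on at most four points each.

For $k=4$ the expectation is less than $0.79+0.08+0.12<1$. For $k=3$ it is less than $0.91+0.02+0.06<1$. In both cases some choice of conjugates has trivial intersection. ∎
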